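\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\title[Vertex figures of neighborly 4-polytopes]{Vertex figures of neighborly 4-polytopes: the inscribable case of the Altshuler--Steinberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altshuler and Steinberg asked in 1973 whether every stacked $3$-polytope is a vertex figure of a neighborly $4$-polytope. We prove that this holds whenever the dual tree of the stacked polytope has maximum degree at most three; equivalently, for every inscribable stacked $3$-polytope. This realizes $(3+2\sqrt3+o(1))^n$ of the $(27/4+o(1))^n$ stacked types on $n$ vertices. A local form of the construction also gives infinitely many non-inscribable vertex figures. The problem for arbitrary dual trees remains open.
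\end{abstract}

\maketitle

\section{Introduction}

In 1973 Altshuler and Steinberg \cite{AS73} classified the $4$-polytopes with nine vertices that are \emph{neighborly}, meaning that any two vertices span an edge. Their work draws attention to the following restriction on the local structure of such polytopes. Call a $3$-polytope \emph{stacked} if it arises from a tetrahedron by repeatedly gluing a new tetrahedron onto a facet, preserving convexity.

\begin{theorem}[\cite{AS73}]
Every vertex figure of a neighborly $4$-polytope is stacked.
\end{theorem}

They asked for the converse. Here and below, polytopes are compared up to combinatorial equivalence.

\begin{problem}[{\cite[Problem~1]{AS73}}]\label{prob:AS}
Is every stacked $3$-polytope a vertex figure of a neighborly $4$-polytope?
\end{problem}

The tetrahedra of a stacked $3$-polytope are the nodes of its \emph{dual tree}, in which two tetrahedra are adjacent when they share a triangle. Every node has degree at most four. We answer Problem~\ref{prob:AS} when the largest possible degree does not occur.

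\begin{theorem}\label{thm:main}
Every stacked $3$-polytope whose dual tree has maximum degree at most three is a vertex figure of a neighborly $4$-polytope.
\end{theorem}

This class has a geometric description. Gonska and Ziegler \cite{GZ13} proved that a stacked polytope is \emph{inscribable}, that is, realizable with all its vertices on a sphere, if and only if all nodes of its dual tree have degree at most three.

\begin{corollary}\label{cor:inscribable}
Every inscribable stacked $3$-polytope is a vertex figure of a neighborly $4$-polytope. In particular, at least $(3+2\sqrt3+o(1))^n$ combinatorial types with $n$ vertices occur as such vertex figures.
\end{corollary}

For comparison, $3+2\sqrt3=6.46\ldots$, while the total number of stacked types with $n$ vertices is $(6.75+o(1))^n$.

The closest earlier work is that of Miyata and Padrol \cite{MP15}. By computer enumeration they showed that every stacked $3$-polytope with at most $11$ vertices is a vertex figure of a neighborly \emph{oriented matroid} of rank $5$. Infinite families of vertex figures come from the sewing construction of Shemer \cite{She82} and the Gale sewing construction of Padrol \cite{Pad13}. However, Gale sewing produces only $85$ of the $93$ stacked $3$-polytopes with $10$ vertices \cite{MP15}. A higher-dimensional version of Problem~\ref{prob:AS} was posed by Bokowski and Shemer \cite{BS87}.

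Our proof builds on Shemer's idea of placing a new vertex near a \emph{universal edge}, an edge that forms a $2$-face with every other vertex. We place an entire recursively constructed configuration near a line; see Section~\ref{sec:insertion}. To close the induction we prescribe, in advance, the values of finitely many supporting functionals at the vertices where the configuration will be attached; see Section~\ref{sec:realization}. The same argument gives a local statement, Theorem~\ref{thm:local}, from which we obtain infinitely many vertex figures that are not inscribable.

We do not solve Problem~\ref{prob:AS} in full. The induction step attaches configurations to any two of the three free facets of a tetrahedron, and we have not been able to attach arbitrary configurations to all three.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Zie95} for background on polytopes.

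\subsection{Exposed sets}
We use homogeneous coordinates, so the vertices of a $4$-polytope are vectors in $\R^5$, given up to positive scaling. Let $V\subset\R^5$ be finite, with a distinguished element $v$. A linear functional \emph{exposes} $E\subseteq V$ if it vanishes on $E$ and is positive on $V\setminus E$. A functional $f$ is \emph{normalized} if $f(v)=1$. By a \emph{facet} of $V$ we mean an exposed set of four linearly independent vectors. Its exposing functional is unique up to positive scaling.

\begin{lemma}\label{lem:subsets}
Every subset of a facet is exposed. If $E\cup\{v\}$ is contained in a facet and $v\notin E$, then $E$ is exposed by normalized functionals whose values on $V\setminus(E\cup\{v\})$ are arbitrarily large.
\end{lemma}

\begin{proof}
Let $f$ expose a facet $F$, and let $e$ be $0$ on a given subset of $F$ and $1$ on the rest of $F$. Then $f+\varepsilon e$ exposes that subset for small $\varepsilon>0$. For the second claim, let $f'$ expose $E\cup\{v\}$, let $e'$ be normalized and zero on $E$, and take $e'+Kf'$ with $K$ large.
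\end{proof}

\subsection{Caps and their models}
A \emph{cap} over a triangle $abc$ is a triangulated disc with the same boundary as $abc$, defined recursively. It is either the \emph{trivial} cap, consisting of the triangle $abc$, or the union of three caps over $abw$, $bcw$ and $acw$, where $w$ is a new vertex and the three caps have disjoint sets of interior vertices. A cap is \emph{binary} if at every step of this recursion at least one of the three caps is trivial.

Removing a facet from the boundary of a stacked $3$-polytope leaves a nontrivial cap. If the dual tree has maximum degree at most three and the removed facet belongs to a leaf tetrahedron, then this cap is binary.

Let $D$ be a cap over $abc$ with set of interior vertices $X$. A \emph{model} of $D$ is an assignment of vectors in $\R^5$ to the elements of $X\cup\{a,b,c,v\}$ such that $T\cup\{v\}$ is a facet for $T=abc$ and for every triangle $T$ of $D$. We denote a vertex and its vector by the same letter.

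The vertex $a$ will play a special role, which we record by speaking of a cap over $(a;b,c)$. The \emph{trace} of a normalized functional $f$ is then the point $(f(b),f(c))\in\R^2$. For $p,q>0$, the line $L=\{(B,C):B/p+C/q=1\}$ is said to have \emph{intercepts} $p$ and $q$. Its points with nonnegative coordinates satisfy $B+C\ge\min(p,q)$. We put
\[
\ell_L:=b/p+c/q-v,\qquad Z_P:=\{b-\sigma v,\;c-\tau v\}\quad\text{for }P=(\sigma,\tau).
\]
Thus a normalized $f$ has trace on $L$ if and only if $f(\ell_L)=0$, and has trace $P$ if and only if it vanishes on $Z_P$.

Let $R>0$, let $\cA$ be a finite set of points, and let $\cL$ be a finite set of lines in $\R^2$. A model is \emph{$(R,\cA,\cL)$-good} if the following hold.
\begin{enumerate}[(G1)]
\item Every pair in $X\cup\{a,b,c\}$ other than $\{b,c\}$ is exposed by a normalized $f$ with $f(b)+f(c)>R$.
\item For every $P\in\cA$ and $x\in X\cup\{a\}$, the set $\{x\}$ is exposed by a normalized functional with trace $P$.
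\item For every $L\in\cL$ and $x\in X$, the pair $\{a,x\}$ is exposed by a normalized functional with trace on $L$.
\end{enumerate}
By Lemma~\ref{lem:subsets}, condition (G1) holds automatically for pairs that are edges of $D$.

\section{An insertion procedure for caps}\label{sec:insertion}

Fix a model of a cap $D$ over $(a;b,c)$. All interior vertices lie strictly on one side of the hyperplane spanned by $a,b,c,v$. After rescaling them, we can therefore choose a basis $a,b,c,v,u$ in which
\[
x=\alpha_xa+u+x',\qquad x'\in\operatorname{span}(b,c,v),\qquad\text{for all }x\in X.
\]
Subtracting a large multiple of $a$ from $u$, we may assume that all $\alpha_x>0$.

Now let $V\subset\R^5$ be another finite set, containing vectors $a,b,c,v$, and let $u$ be any vector completing these four to a basis. Identify this basis with the basis of the model. To \emph{insert the model along $u$}, with parameter $t>0$, is to add to $V$ the set $X_t$ of vectors
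\[
x_t:=\alpha_xa+tu+t^2x',\qquad x\in X.
\]
Once $t$ has been fixed we write $x$ for $x_t$ again. For a functional $g$ of the model and $t\ge0$, let $g_t$ agree with $g$ on $b,c,v$, and set $g_t(a)=t^2g(a)$ and $g_t(u)=tg(u)$. Then $g_t(x_t)=t^2g(x)$, and $g_t\to g_0$ as $t\to0$. If $g$ is normalized, then $g_0$ is the unique normalized functional that vanishes on $a$ and $u$ and has the same trace as $g$. The next lemma follows at once from these formulas.

\begin{lemma}\label{lem:basic}
For fixed functionals $f$ and $g$, and all small $t>0$, the following hold.
\begin{enumerate}[(i)]
\item If $f(a)>0$, or if $f(a)=0<f(u)$, then $f$ is positive on $X_t$.
\item If $g$ exposes $E$ in the model and $g_0$ is positive on $V\setminus\{a,b,c,v\}$, then $g_t$ exposes $E$ in $V\cup X_t$.
\end{enumerate}
\end{lemma}

To join new vertices to old ones, and to preserve prescribed traces, we need to keep additional zeros.

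\begin{lemma}\label{lem:cross}
Let $g$ be a normalized functional exposing, in the model, a set $E$ of the form $\{a\}$, $\{x\}$ or $\{a,x\}$ with $x\in X$. Let $Z$ be a set of vectors on which $g_0$ vanishes, such that $a,u,v$ and the elements of $Z$ are linearly independent. Assume that $g_0$ is positive on $V\setminus(Z\cup\{a\})$. Then for small $t$ there are normalized functionals $f_t\to g_0$ that vanish on $Z$ and expose $E\cup(Z\cap V)$ in $V\cup X_t$.
\end{lemma}

\begin{proof}
Extend $Z\cup\{a,u,v\}$ to a basis. Let $f_t$ agree with $g_0$ on the basis vectors other than $a$ and $u$, and put $f_t(a)=t^2g(a)$.

If $E=\{a\}$, put $f_t(u)=tg(u)$. Then $f_t\to g_0$ and $f_t(y_t)/t^2\to g(y)$ for all $y\in X$.

Otherwise let $u_t:=u+tx'$, which can replace $u$ in the basis for small $t$, and put $f_t(u_t)=-t\alpha_xg(a)$. Then $f_t\to g_0$ and $f_t(x_t)=0$. For $y\in X$ we have $y_t-x_t=(\alpha_y-\alpha_x)a+t^2(y'-x')$, so
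\[
f_t(y_t)/t^2\;\longrightarrow\;(\alpha_y-\alpha_x)g(a)+g(y'-x')=g(y)-g(x)=g(y).
\]
In both cases $f_t$ has the required signs on $X_t\cup\{a\}$. It has the required signs on the rest of $V$ because $f_t\to g_0$.
\end{proof}

Finally we describe the effect of an insertion on the facets containing $v$.

\begin{lemma}\label{lem:facets}
Let $S$ be a triangulated $2$-sphere on $V\setminus\{v\}$ that contains the triangle $abc$. Suppose that, for every triangle $T$ of $S$, the set $T\cup\{v\}$ is a facet of $V$, exposed by $f_T$. Suppose also that $f_{abc}(u)<0$, and that $f_T(u)>0$ for all other triangles $T$ containing $a$. Then, for small $t$, the set $T\cup\{v\}$ is a facet of $V\cup X_t$ for every triangle $T$ of the sphere obtained from $S$ by replacing $abc$ with $D$.
\end{lemma}

\begin{proof}
We may assume that $D$ is nontrivial. Lemma~\ref{lem:basic}(i) handles the triangles of $S$ other than $abc$. Write each $z\in V\setminus\{a,b,c,v\}$ as
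\begin{equation}\label{eq:z}
z=\alpha a+\beta b+\gamma c+\eta v-\mu u.
\end{equation}
Applying $f_{abc}$ shows that $\mu>0$. If $T$ is the second triangle of $S$ on the edge $ab$, then $f_T(z)\ge0$ gives $\gamma f_T(c)\ge\mu f_T(u)>0$. Hence $\gamma>0$, and likewise $\beta>0$.

Let $T$ be a triangle of $D$, and let $g$ expose $T\cup\{v\}$ in the model. These four vectors remain independent after insertion. If $T$ misses $b$ or $c$, then $g_0(z)=\beta g(b)+\gamma g(c)>0$, and Lemma~\ref{lem:basic}(ii) applies. If $T=bcx$, then $g(u)=-\alpha_xg(a)<0$. Hence $g_t(z)=-\mu tg(u)+O(t^2)>0$, and again $g_t$ exposes $T\cup\{v\}$.
\end{proof}

\section{A realization theorem for binary caps}\label{sec:realization}

\subsection{Construction of good models}
The results of the introduction rest on the following statement.

\begin{proposition}\label{prop:good}
Let $D$ be a binary cap over $(a;b,c)$ with $k$ interior vertices, and let $R>0$. Let $\cA\subset(0,R]^2$ be finite, and let $\cL$ be a finite set of lines all of whose intercepts are at least $54^kR$. Then $D$ has an $(R,\cA,\cL)$-good model.
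\end{proposition}

\begin{proof}
We use induction on $k$. For $k=0$, any four independent vectors will do. Let $k\ge1$. By rescaling $v$ we may assume that $R=1$.

The cap $D$ is the union of binary caps $D_1$ over $(a;b,w)$, $D_2$ over $(w;b,c)$ and $D_3$ over $(a;c,w)$, with sets of interior vertices $X_1,X_2,X_3$. Put $M_i=54^{|X_i|}$ and $M=54^k=54M_1M_2M_3$. The statement is symmetric in $b$ and $c$, so we may assume that $X_3=\emptyset$ or $X_2=\emptyset$.

We start with a basis $V_0=\{a,b,c,w,v\}$ of $\R^5$ and make two insertions. We write a normalized functional $f$ as
\[
(A,B,C,W)=(f(a),f(b),f(c),f(w)).
\]
At each insertion only finitely many conditions are imposed on the parameter, so one sufficiently small value satisfies them all. Pairs within $\{a,b,c,w\}$ are edges of $D$ and need not be checked for (G1).

In both cases $D_1$ is inserted along
\[
u_1:=w+b-c-2v.
\]
The normalized functionals vanishing on $a$ and $u_1$ are
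\[
\varphi(B,W):=(0,\;B,\;B+W-2,\;W),
\]
and $(B,W)$ is the trace of $\varphi(B,W)$ with respect to $D_1$. For $P=(\sigma,\tau)\in\cA$ put $P_1=(\sigma,2+\tau-\sigma)$, so that $\varphi(P_1)$ has trace $P$ with respect to $D$. Let
\[
\cA_1:=\{P_1:P\in\cA\}\cup\{(\tfrac32,\tfrac12)\}\subset(0,3]^2,
\]
and note that $\varphi(\frac32,\frac12)=(0,\frac32,0,\frac12)$. If $L\in\cL$ has intercepts $p$ and $q$, then $\varphi(B,W)$ vanishes on $\ell_L$ exactly when $(B,W)$ lies on the line
\[
L_1:\quad(1/p+1/q)B+W/q=1+2/q.
\]
The intercepts of $L_1$ are at least $M/2\ge27M_1$. Let $\cL_1=\{L_1:L\in\cL\}$.

\medskip\noindent\textbf{Case 1: $X_3=\emptyset$.}
Choose $0<\kappa\le\frac12$ smaller than the second coordinate of every point of $\cA$. Then choose $0<\delta<\kappa/2$ with $\delta p<\kappa$ for every intercept $p$ of a line of $\cL$. Put
\[
u_2:=c+\delta b-a-\kappa v.
\]
The normalized functionals vanishing on $w$ and $u_2$ are
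\[
\psi(B,C):=(C+\delta B-\kappa,\;B,\;C,\;0).
\]
The line $C+\delta B=\kappa$ crosses each $L\in\cL$ in a single point $P_L$, which has positive coordinates. There $C<1$ and $B>M-1$, so $\psi(P_L)(u_1)=B-C-2>0$. The same line crosses the line $B=C+2$ in a point $Q$ with $0<C<\frac12$, and $\psi(Q)$ vanishes on $a$ and $u_1$.

Let $\cA_2=\cA\cup\{P_L:L\in\cL\}\cup\{Q\}$, and take $R_2\ge1/\delta$ with $\cA_2\subset(0,R_2]^2$. By induction $D_2$ has an $(R_2,\cA_2,\emptyset)$-good model. Insert it into $V_0$ along $u_2$, with a small parameter $s$; here $w$ plays the role of the special vertex. The set $V_0\cup X_2$ has the following properties, all functionals being normalized.

\begin{enumerate}[(a)]
\item For $P\in\cA$ and $y\in X_2\cup\{w\}$, the set $\{y\}$ is exposed with trace $P$. Apply Lemma~\ref{lem:cross} with $g_0=\psi(P)$ and $Z=Z_P$; we have $\psi(P)(a)>0$ by the choice of $\kappa$.

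\item For $L\in\cL$ and $y\in X_2\cup\{w\}$, the pair $\{a,y\}$ is exposed by a functional that has trace on $L$ and is positive on $u_1$. Use $g_0=\psi(P_L)$ and $Z=\{a,\ell_L\}$. The independence hypothesis holds because the two lines defining $P_L$ are not parallel.

\item Every pair in $X_2\cup\{w,b,c\}$ other than $\{b,c\}$ is exposed with $B+C>1$. This follows from (G1) for $D_2$ and Lemma~\ref{lem:basic}(ii), since $B+C>1/\delta$ implies $\psi(B,C)(a)>0$.

\item For $y\in X_2$, the pair $\{a,y\}$ is exposed by $\varphi(Q_y)$ for some $Q_y\in(1,3]\times(0,3]$. Indeed, Lemma~\ref{lem:cross} with $g_0=\psi(Q)$ and $Z=\{a,u_1\}$ gives an exposing functional that is close to $\psi(Q)$ and vanishes on $a$ and $u_1$. Moreover $y,a,u_1,v$ are independent, because $y$ is close to a positive multiple of $w$.

\item The functional $\varphi(B,W)$ is positive on $X_2$ if $(B,W)\in\cA_1$, and also whenever $B,W\ge0$ and $B+W\ge3$. The first claim is Lemma~\ref{lem:basic}(i). For the second, $f=\varphi(B,W)$ has $C\ge1$, and
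\[
f(y_s)=\alpha_yW+s\bigl(f(u_2)+sf(y')\bigr).
\]
Here $f(u_2)\ge C/2+\delta B$, while $|f(y')|$ is at most a constant times $B+C$. So one small $s$ works for all these $(B,W)$.
\end{enumerate}

Fix $s$. By induction $D_1$ has a $(3,\cA_1\cup\{Q_y:y\in X_2\},\cL_1)$-good model. Insert it along $u_1$ with a small parameter. By Lemma~\ref{lem:basic}(i), the functionals in (a)--(c) are positive on $X_1$. The remaining sets are exposed according to the following table, in which $y\in X_2$.
\begin{equation}\label{eq:table1}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 &\text{set}&g_0&Z\\ \hline
\text{(G2)}&\{x\},\ x\in X_1\cup\{a\}&\varphi(P_1)&Z_P\\
\text{(G3)}&\{a,x\},\ x\in X_1&\varphi(B,W),\ (B,W)\in L_1&\{\ell_L\}\\
\text{(G1)}&\{x,c\},\ x\in X_1&\varphi(\frac32,\frac12)&\{c\}\\
\text{(G1)}&\{x,y\},\ x\in X_1\cup\{a\}&\varphi(Q_y)&\{y\}\\
\text{(G1)}&\text{pairs in }X_1\cup\{a,b,w\}\text{ meeting }X_1&\varphi(B,W),\ B+W>3&
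\end{array}
\end{equation}
In each row, the good model of $D_1$ supplies a functional $g$ with the indicated $g_0$. The first four rows use Lemma~\ref{lem:cross} and the last uses Lemma~\ref{lem:basic}(ii). The positivity hypotheses follow from (d), (e) and the formula for $\varphi$. In the last three rows $g_0(b)+g_0(c)>1$. Together with (a)--(c), this establishes (G1)--(G3).

To see that we have a model of $D$, apply Lemma~\ref{lem:facets} twice, starting from the boundary of the tetrahedron $abcw$. The facets involved are exposed by coordinate functionals of the basis $V_0$. So the hypotheses say that the $a$-, $b$- and $c$-coefficients of $u_2$ have signs $-,+,+$, and that the same holds for the $c$-, $b$- and $w$-coefficients of $u_1$. Both are true.

\medskip\noindent\textbf{Case 2: $X_2=\emptyset$.}
Put $N=9M_1$, so that $M=6NM_3$, and let
\[
u_3:=w+2c-b-Nv.
\]
The normalized functionals vanishing on $a$ and $u_3$ are
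\[
\chi(C,W):=(0,\;2C+W-N,\;C,\;W),
\]
and we have
\begin{equation}\label{eq:values}
\varphi(B,W)(u_3)=B+3W-N-4,\qquad\chi(C,W)(u_1)=C+2W-N-2.
\end{equation}
For $P=(\sigma,\tau)\in\cA$ put $P_3=(\tau,N+\sigma-2\tau)$, so that $\chi(P_3)$ has trace $P$ with respect to $D$. Let
\[
\cA_3:=\{P_3:P\in\cA\}\cup\{(2,N-4)\}\subset(0,2N]^2,
\]
and note that $\chi(2,N-4)=(0,0,2,N-4)$. The functional $\chi(C,W)$ vanishes on $\ell_L$ exactly when $(C,W)$ lies on the line
\[
L_3:\quad(2/p+1/q)C+W/p=1+N/p,
\]
whose intercepts are at least $M/3=2NM_3$. Let $\cL_3=\{L_3:L\in\cL\}$.

Let $\Lambda$ be the line $B+3W=N+4$; its intercepts exceed $3M_1$. By induction $D_1$ has a $(3,\cA_1,\cL_1\cup\{\Lambda\})$-good model. Insert it into $V_0$ along $u_1$, with a small parameter $s$. The set $V_0\cup X_1$ has the following properties.

\begin{enumerate}[(a)]
\item As in \eqref{eq:table1}, condition (G2) holds for $x\in X_1$, and (G1) holds for the pairs in $X_1\cup\{b,c,w\}$ that meet $X_1$. Condition (G2) holds for $w$ by the functional $(1,\sigma,\tau,0)$. All these functionals are positive on $a$.

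\item For $L\in\cL$ and $x\in X_1\cup\{w\}$, the pair $\{a,x\}$ is exposed by a functional that has trace on $L$ and is positive on $u_3$. For $x\in X_1$, use the second row of \eqref{eq:table1}. Positivity on $u_3$ follows from \eqref{eq:values}, as $B+W\ge M/2\ge3N$. For $x=w$, take $(0,B,C,0)$ with $(B,C)\in L$ and $B=3C/2$. Then $C\ge2M/5>2N$, so the values $C/2-2$ on $u_1$ and $C/2-N$ on $u_3$ are positive, and Lemma~\ref{lem:basic}(i) applies.

\item For $x\in X_1$, the pair $\{a,x\}$ is exposed by a functional $\chi(Q_x)$ with $Q_x\in(1,2N]\times(0,2N]$. Apply Lemma~\ref{lem:cross}, with $Z=\{u_3\}$, to the functional that (G3) provides for $x$ and $\Lambda$. Its limit is $g_0=\varphi(B,W)$ with $B,W>0$ and $3<B+W<N+4$, which gives $1<C<2N$ and $W<2N$. Moreover $x,a,u_3,v$ are independent, because $(x_s-\alpha_xa)/s\to u_1$.

\item The functional $\chi(C,W)$ is positive on $X_1$ if $(C,W)\in\cA_3$, and also whenever $C,W\ge0$ and $C+W\ge2N$. In the first situation its value on $u_1$ is at least $N-8>0$. In the second, $f=\chi(C,W)$ satisfies
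\[
f(x_s)=s\bigl(f(u_1)+sf(x')\bigr).
\]
Here $f(u_1)\ge(C+W)/4$ by \eqref{eq:values}, while $|f(x')|$ is at most a constant times $C+W$. So one small $s$ works for all these $(C,W)$. In the second situation we also have $f(b)\ge N$.
\end{enumerate}

Fix $s$. By induction $D_3$ has a $(2N,\cA_3\cup\{Q_x:x\in X_1\},\cL_3)$-good model. Insert it along $u_3$ with a small parameter. By Lemma~\ref{lem:basic}(i), the functionals in (a) and (b) are positive on $X_3$. The remaining sets are exposed as follows, where $x\in X_1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
 &\text{set}&g_0&Z\\ \hline
\text{(G2)}&\{y\},\ y\in X_3\cup\{a\}&\chi(P_3)&Z_P\\
\text{(G3)}&\{a,y\},\ y\in X_3&\chi(C,W),\ (C,W)\in L_3&\{\ell_L\}\\
\text{(G1)}&\{y,b\},\ y\in X_3&\chi(2,N-4)&\{b\}\\
\text{(G1)}&\{y,x\},\ y\in X_3\cup\{a\}&\chi(Q_x)&\{x\}\\
\text{(G1)}&\text{pairs in }X_3\cup\{a,c,w\}\text{ meeting }X_3&\chi(C,W),\ C+W>2N&
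\end{array}
\]
As before, the first four rows use Lemma~\ref{lem:cross} and the last uses Lemma~\ref{lem:basic}(ii). The positivity hypotheses follow from (c) and (d), and in the last three rows $g_0(b)+g_0(c)>1$. This establishes (G1)--(G3).

It remains to check the hypotheses of Lemma~\ref{lem:facets}. For the insertion along $u_1$ this was done in Case~1. For the insertion along $u_3$, the coordinate functionals belonging to the triangles $acw$ and $abc$ take the values $-1$ and $1$ on $u_3$, as required. Any other triangle $T$ containing $a$ lies in $D_1$. If $D_1$ is trivial, then $T=abw$ and the value is $2$. Otherwise $T\cup\{v\}$ is exposed by a functional $g_s$, where $g(b),g(w)\ge0$ are not both zero. Since $g_0$ vanishes on $v$ and $u_1$, we have $g_0(c)=g(b)+g(w)$, and so $g_0(u_3)=g(b)+3g(w)>0$. Hence $g_s(u_3)>0$, provided $s$ was chosen small enough. Thus we have a model of $D$.
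\end{proof}

\subsection{From models to neighborly polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the boundary complex $S$ of the stacked polytope as the union of a triangle $abc$ and a nontrivial binary cap $D$. By Proposition~\ref{prop:good}, $D$ has a $(1,\emptyset,\emptyset)$-good model $V$. The pair $\{b,c\}$, the pairs containing $v$, and all singletons lie in facets, so they are exposed by Lemma~\ref{lem:subsets}. All other pairs are exposed by (G1).

The sum of two functionals exposing different singletons is positive on $V$. Hence $V$ spans the cone over a $4$-polytope $\Pi$ whose vertices are the elements of $V$, and $\Pi$ is neighborly. Every triangle of $S$ is a facet of the vertex figure $\Pi/v$. As the $2$-sphere $S$ is a subcomplex of the $2$-sphere $\partial(\Pi/v)$, the two coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inscribable}]
The first claim combines Theorem~\ref{thm:main} with \cite{GZ13}. The generating function of nontrivial binary caps, counted by interior vertices, satisfies $Y=z(1+3Y+3Y^2)$. By Lagrange inversion its coefficients have exponential growth rate
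\[
\min_{y>0}\,(1+3y+3y^2)/y=3+2\sqrt3.
\]
Every binary cap with $n-3\ge1$ interior vertices gives a stacked polytope with $n$ vertices to which Theorem~\ref{thm:main} applies. Each combinatorial type arises at most $6(2n-4)$ times, once for each ordered facet.
\end{proof}

A good model can also be inserted into an existing neighborly polytope, whatever the dual tree of its vertex figure may be.

\begin{theorem}\label{thm:local}
Let $v$ be a vertex of a neighborly $4$-polytope $\Pi$. Let $w$ be a vertex of degree three in $\Pi/v$, with neighbors $a,b,c$, and assume that $aw$ is a universal edge of $\Pi$. Then replacing the three triangles at $w$ by any nontrivial binary cap over $abc$ gives a vertex figure of a neighborly $4$-polytope.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume that $\Pi$ is not a simplex. Any five vertices of $\Pi$ are independent, since otherwise there would be a Radon partition with a part of size at most two. Let $V$ consist of the vertices other than $w$, and put $u=w$. Deleting $w$ from $\Pi/v$ leaves a polytope with the facet $abc$, and $w$ is beyond this facet and beneath all others. So the hypotheses of Lemma~\ref{lem:facets} hold.

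For each $z\in V\setminus\{a,b,c,v\}$, let $f_z$ be a normalized functional exposing $\{a,w,z\}$ in $\Pi$, and let $\cA$ be the set of their traces. Since $\beta,\gamma>0$ in \eqref{eq:z}, there is an $R$ with $\cA\subset(0,R]^2$ such that, for every such $z$, we have $\beta B+\gamma C+\eta>0$ whenever $B,C\ge0$ and $B+C>R$.

Insert an $(R,\cA,\emptyset)$-good model of the cap along $u$. Pairs in $V\setminus\{a\}$ remain exposed by Lemma~\ref{lem:basic}(i). The other pairs in $X\cup\{a,b,c\}$ are exposed by Lemma~\ref{lem:basic}(ii). The pairs $\{x,z\}$ with $x\in X\cup\{a\}$ are exposed by Lemma~\ref{lem:cross}, with $g_0=f_z$ and $Z=\{z\}$. Lemma~\ref{lem:facets} takes care of the pairs containing $v$ and identifies the vertex figure.
\end{proof}

\begin{remark}[Non-inscribable vertex figures]
Let $e_1,e_2,e_3,e_4,v$ be a basis of $\R^5$, and put $x_i=e_i+td_i$ for a small $t>0$, where
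\begin{align*}
d_1&=2e_2+3e_3-e_4-v,& d_2&=2e_1+3e_4-e_3-v,\\
d_3&=2e_4+3e_1-e_2-v,& d_4&=2e_3+3e_2-e_1-v.
\end{align*}
For $i\ne j$, the vectors $e_i,d_i,e_j,d_j$ are independent. The normalized functional vanishing on them takes a common value $\frac12$, $1$ or $\frac15$ on the other two vectors $e_l$. Thus $\{e_i,x_i,e_j,x_j\}$ is a facet. Modulo $v$, the points $x_i$ are stacked on the four facets of the tetrahedron $e_1e_2e_3e_4$.

We obtain a neighborly $4$-polytope with universal edges $e_ix_i$, whose vertex figure at $v$ has a node of degree four in its dual tree. By Theorem~\ref{thm:local}, the three triangles at $x_1$ can be replaced by any nontrivial binary cap. This gives infinitely many vertex figures that are not inscribable.
\end{remark}

\end{document}
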